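\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Coro}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The Birkhoff map of the BO equation in log-spaces]
{On the Birkhoff map of the Benjamin-Ono equation in log-spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G\'erard and Topalov that the Birkhoff map of the periodic
Benjamin-Ono equation extends to a homeomorphism from $H^{-1/2,\sqrt{\log}}_{r,0}$ onto
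$\h^{0,\sqrt{\log}}_{r,0}$. It rests on an identity between two infinite products, which compares the
log-norms of a square integrable potential with those of its Birkhoff coordinates, in both directions and
with absolute constants.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}
This paper is concerned with the nonlinear Fourier transform of the Benjamin-Ono equation
\begin{equation}\label{eq:BO}
\partial_t u=\partial_x\big(|\partial_x|u-u^2\big),\qquad x\in\T:=\R/2\pi\Z .
\end{equation}
Let $H^s_{r,0}$ be the space of real elements of $H^s(\T)$ with mean zero, $L^2_{r,0}:=H^0_{r,0}$, and let
$\h^s_+$ be the space of complex sequences $(z_n)_{n\ge1}$ with $\sum n^{2s}|z_n|^2<\infty$.
G\'erard and Kappeler \cite{GK} constructed a homeomorphism $\Phi:L^2_{r,0}\to\h^{1/2}_+$, the
{\em Birkhoff map}, which turns the flow of \eqref{eq:BO} into a rotation of each coordinate. With Topalov
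\cite{GKT1} they obtained from it, by restriction or continuous extension, homeomorphisms
\begin{equation}\label{eq:Phi}
\Phi:H^s_{r,0}\to\h^{s+1/2}_+,\qquad s>-1/2,
\end{equation}
and showed that \eqref{eq:BO} is ill-posed for $s=-1/2$. G\'erard and Topalov \cite{GT} then reached the
critical exponent up to a logarithm, in the spaces
\begin{align*}
X\equiv H^{-1/2,\sqrt{\log}}_{r,0}&:=\Big\{u\in H^{-1/2}_{r,0}\,\Big|\,
\sum_{n\ge1}\frac{\log(n+1)}{n}\,|\hu(n)|^2<\infty\Big\},\\
Y\equiv\h^{0,\sqrt{\log}}_{r,0}&:=\Big\{(z_n)_{n\ge1}\,\Big|\,\sum_{n\ge1}\log(n+1)\,|z_n|^2<\infty\Big\}.
\end{align*}
Here a sequence $(z_n)_{n\in\Z}$ with $z_0=0$ and $z_{-n}=\overline{z_n}$ is identified with $(z_n)_{n\ge1}$.
Our aim is to give a simpler proof of their main result.

\begin{Th}[{\cite[Theorem 1.1]{GT}}]\label{th:main}
There is a homeomorphism $\Phi:X\to Y$ that coincides with \eqref{eq:Phi} on $H^s_{r,0}$ for every $s>-1/2$.
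\end{Th}

As in \cite{GT}, this has a dynamical consequence.

\begin{Coro}\label{coro:flow}
The flow of \eqref{eq:BO} extends to $X$. The solution map $X\to C([-T,T],X)$ is continuous for every $T>0$,
and every trajectory is almost periodic in $X$.
\end{Coro}

The proof depends on a suitable choice of norms. For $\tau\ge1$, $z\in Y$, and $u\in X$ set
\[
w_\tau(n):=\sum_{j=0}^{n-1}\frac1{j+\tau},\qquad
|z|_\tau^2:=\sum_{n\ge1}w_\tau(n)|z_n|^2,\qquad
|u|_\tau^2:=\sum_{n\ge1}w_\tau(n)\frac{|\hu(n)|^2}{n}.
\]
These norms decrease with $\tau$. Each of them is equivalent to the norm of its space, because
$\log(n+1)\le w_1(n)\le2\log(n+1)$ and $w_\tau\le w_1\le\tau w_\tau$. The only nonlinear estimate that we need
is the following one.

\begin{Prop}\label{prop:estimate}
Let $u\in L^2_{r,0}$, $z=\Phi(u)$, and $\tau\ge1$. Then
\begin{equation}\label{eq:estimate}
\min\big(|u|_\tau,|z|_\tau\big)<\tfrac12\quad\Longrightarrow\quad
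\tfrac12|u|_\tau\le|z|_\tau\le2|u|_\tau .
\end{equation}
\end{Prop}

A set is pre-compact exactly when $|\cdot|_\tau\to0$ uniformly on it as $\tau\to\infty$. Hence
\eqref{eq:estimate}, proved in Section \ref{sec:Lax}, transfers compactness in both directions. In
Section \ref{sec:Birkhoff} we deduce that the closure in $X\times Y$ of the graph of $\Phi|_{L^2_{r,0}}$ is the
graph of a homeomorphism. The facts on $L^2$ potentials that we quote are listed in Theorem \ref{th:GK}. Only
one of them concerns the inverse problem, and Appendix \ref{sec:appendix} gives an optional direct proof of it.

\begin{Rem}
The proof in \cite{GT} also combines compactness, injectivity, and density of the image. There, the Lax operator
of a potential in $X$ is first constructed by means of a Littlewood-Paley product estimate. Its eigenfunction
expansion is then controlled in log-spaces by interpolation and duality, with a separate a priori bound for
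the inverse map, and the norming constants $\kappa_n$ are estimated uniformly in $n$. None of these estimates
is needed here, and no result of \cite{GT} is used.
\end{Rem}

\begin{Rem}
Several ingredients come from earlier work. The operator $A_\tau$ below and the logarithmic weight in its
Hilbert-Schmidt norm are due to Talbut \cite{Tal}, who used the perturbation determinant, following
\cite{KVZ}, to bound smooth solutions of \eqref{eq:BO}. Detecting compactness through a large spectral
parameter is a device of Killip and Vi\c san \cite{KV}. It was applied to orbits of \eqref{eq:BO} in
\cite{KLV}, with the quantity denoted by $\tau b_\tau$ below. Formula \eqref{eq:telescope} is a version of the
observation in \cite{GKT2} that the generating function is a relative determinant. The recovery of a potential
from the matrix of the shift is the idea of \cite[Section 4]{GK}. What we add is the identity
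\eqref{eq:identity}, in which the same weights $w_\tau$ arise for the potential and for its coordinates, the
resulting estimate \eqref{eq:estimate}, and the reduction of Theorem \ref{th:main} to it.
\end{Rem}

\noindent{\em Notation.}
We write $\la f|g\ra:=\frac1{2\pi}\int_0^{2\pi}f\overline g\,dx$ and $e_n:=e^{inx}$. The Hardy space $L^2_+$ is
the closed span of $(e_n)_{n\ge0}$ in $L^2(\T)$, $\Pi$ is the orthogonal projector onto it, and
$H^s_+$ is the corresponding Sobolev space. A {\em polynomial} is a finite combination of the $e_n$, $n\ge0$.
We set
\[
D:=-i\partial_x,\qquad R_\tau:=(D+\tau)^{-1/2},\qquad Sf:=e^{ix}f,\qquad L_uf:=Df-\Pi(uf).
\]
For $u\in L^2_{r,0}$ the {\em Lax operator} $L_u$ is self-adjoint on $L^2_+$ with domain $H^1_+$. Since
$\Pi(e^{ix}g)=S\Pi g+\la e^{ix}g|1\ra$, it satisfies
\begin{equation}\label{eq:commutator}
L_uSf=S(L_u+1)f-\la Sf|u\ra\,1,\qquad f\in H^1_+ .
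\end{equation}

\section{The Lax operator and the log-norms}\label{sec:Lax}
In this section we prove Proposition \ref{prop:estimate}. We first recall how $\Phi(u)$ is related to $L_u$.
For $z\in Y$ define
\[
\lambda_n(z):=n-\sum_{k>n}|z_k|^2,\qquad n\ge0,
\]
so that $\lambda_n-\lambda_{n-1}-1=|z_n|^2$, and, with $n\ge1$,
\[
\kappa_0(z):=\prod_{p\ge1}\Big(1-\frac{|z_p|^2}{\lambda_p-\lambda_0}\Big),\qquad
\kappa_n(z):=\frac1{\lambda_n-\lambda_0}\prod_{1\le p\ne n}\Big(1-\frac{|z_p|^2}{\lambda_p-\lambda_n}\Big).
\]
For $n\ge0$ and $1\le p\ne n$ we have $|\lambda_p-\lambda_n|\ge1$, and the corresponding factor equals
$(\lambda_{p-1}+1-\lambda_n)/(\lambda_p-\lambda_n)>0$. As $z\mapsto(|z_p|^2)_{p\ge1}$ is continuous from $Y$ to
$\ell^1$, each $\kappa_n$ is positive and continuous on $Y$. Finally, put
\[
a_0(z):=\sqrt{\kappa_0(z)},\qquad a_n(z):=\sqrt{\kappa_n(z)}\,z_n,\quad n\ge1 .
\]

\begin{Th}[\cite{GK}]\label{th:GK}
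Let $u\in L^2_{r,0}$ and $z=\Phi(u)\in\h^{1/2}_+$.
\begin{itemize}
\item[(i)] There is an orthonormal basis $(f_n)_{n\ge0}$ of $L^2_+$ such that
\[
L_uf_n=\lambda_n(z)f_n,\qquad\la1|f_n\ra=a_n(z),\qquad\la Sf_n|f_{n+1}\ra>0 .
\]
If $n\ge1$ and $z_n=0$, then $f_n=Sf_{n-1}$.
\item[(ii)] For $\tau>-\lambda_0$,
\[
\big\la(L_u+\tau)^{-1}1\big|1\big\ra=
\frac1{\lambda_0+\tau}\prod_{n\ge1}\frac{\lambda_{n-1}+1+\tau}{\lambda_n+\tau}.
\]
\end{itemize}
Moreover,
\begin{itemize}
\item[(iii)] every finitely supported sequence belongs to $\Phi(L^2_{r,0})$.
\end{itemize}
\end{Th}

Items (i) and (ii) consist of the definition of $\Phi$ and the direct spectral theory in
\cite[Section 2, Proposition 3.1, Corollary 3.4, (4.1)]{GK}. Item (iii) is part of \cite[Theorem 1]{GK}.

\medskip

For $u\in X$ and $\tau\ge1$ let $A_\tau\equiv A_\tau(u)$ be the operator on $L^2_+$ with the Hermitian matrix
\[
\la A_\tau e_k|e_j\ra:=\frac{\hu(j-k)}{\sqrt{(j+\tau)(k+\tau)}},\qquad j,k\ge0 .
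\]
Since $\hu(0)=0$ and $\sum_{j\ge0}\frac1{(j+\tau)(j+n+\tau)}=\frac{w_\tau(n)}n$ for $n\ge1$, this operator is
Hilbert-Schmidt, and
\begin{equation}\label{eq:HS}
\|A_\tau\|\le\|A_\tau\|_{\rm HS}=\sqrt2\,|u|_\tau,\qquad\sum_{j\ge0}\|A_{\tau+j}1\|^2=|u|_\tau^2 .
\end{equation}

\begin{Lem}\label{lem:resolvent}
Let $u\in L^2_{r,0}$ and $\tau\ge1$. If $\|A_\tau\|<1$, then $\tau>-\lambda_0$. If $\tau>-\lambda_0$, then
$I-A_\tau$ is positive and invertible, and
\begin{equation}\label{eq:resolvent}
(L_u+\tau)^{-1}=R_\tau(I-A_\tau)^{-1}R_\tau .
\end{equation}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:resolvent}]
The equality $R_\tau(L_u+\tau)f=(I-A_\tau)R_\tau^{-1}f$ holds for polynomials, and hence for $f\in H^1_+$.
With $g:=R_\tau^{-1}f$ it gives
\[
\la(I-A_\tau)g|g\ra=\la(L_u+\tau)f|f\ra .
\]
The choice $f=f_0$ proves the first claim. By density we also get
$\la(I-A_\tau)g|g\ra\ge(\lambda_0+\tau)\|R_\tau g\|^2$ for all $g\in L^2_+$. Thus, for $\tau>-\lambda_0$, the
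operator $I-A_\tau$ is positive and injective. It is invertible because $A_\tau$ is compact, and the first
equality yields \eqref{eq:resolvent}.
\end{proof}

We come to the main identity. For $u\in L^2_{r,0}$, $z=\Phi(u)$, and $\tau\ge1$ with $\tau>-\lambda_0$, set
\[
b_\tau:=\big\la(I-A_\tau)^{-1}A_\tau1\big|A_\tau1\big\ra\ge0,\qquad
P(\tau):=\prod_{n\ge0}\frac{n+\tau}{\lambda_n+\tau}.
\]
Note that $P(\tau)=\prod_{n\ge0}(1-x_n)^{-1}$, where $x_n:=(n-\lambda_n)/(n+\tau)\in[0,1)$ and
\[
\sum_{n\ge0}x_n=\sum_{n\ge0}\frac1{n+\tau}\sum_{k>n}|z_k|^2=|z|_\tau^2 .
\]
Hence the product converges, and
\begin{equation}\label{eq:P}
1-|z|_\tau^2\le P(\tau)^{-1}\le\exp\big(-|z|_\tau^2\big).
\end{equation}

\begin{Lem}\label{lem:identity}
Under these assumptions,
\begin{equation}\label{eq:identity}
\prod_{n\ge0}\frac{n+\tau}{\lambda_n+\tau}=\prod_{j\ge0}\big(1+b_{\tau+j}\big).
\end{equation}
\end{Lem}

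\begin{proof}[Proof of Lemma \ref{lem:identity}]
Divide the factor of index $n\ge1$ in $P(\tau)$ by the factor of index $n-1$ in $P(\tau+1)$. By
Theorem \ref{th:GK} (ii),
\begin{equation}\label{eq:telescope}
\frac{P(\tau)}{P(\tau+1)}=\frac\tau{\lambda_0+\tau}\prod_{n\ge1}\frac{\lambda_{n-1}+1+\tau}{\lambda_n+\tau}
=\tau\big\la(L_u+\tau)^{-1}1\big|1\big\ra .
\end{equation}
By \eqref{eq:resolvent} the right side is $\la(I-A_\tau)^{-1}1|1\ra$. This equals $1+b_\tau$, because
$(I-A_\tau)^{-1}=I+A_\tau+A_\tau(I-A_\tau)^{-1}A_\tau$ and $\la A_\tau1|1\ra=0$. Therefore
$P(\tau)=(1+b_\tau)P(\tau+1)$. Now iterate. As $j\to\infty$ we have $|z|_{\tau+j}\to0$ by dominated convergence,
so $P(\tau+j)\to1$ by \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:estimate}]
Put $\alpha:=|u|_\tau$ and $\beta:=|z|_\tau$. It suffices to show that whenever one of these numbers is less
than $1/2$, the other is at most twice that one. In both cases $\tau>-\lambda_0$. For $\alpha<1/2$ this follows
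from \eqref{eq:HS} and Lemma \ref{lem:resolvent}, and for $\beta<1/2$ from
$-\lambda_0=\sum_k|z_k|^2\le\tau\beta^2$. Let $B:=\sum_{j\ge0}b_{\tau+j}$. By \eqref{eq:identity},
\begin{equation}\label{eq:B}
1+B\le P(\tau)\le e^B .
\end{equation}
For every $j\ge0$, the operator $I-A_{\tau+j}$ is positive and invertible, with spectrum in
$[1-\sqrt2\alpha,1+\sqrt2\alpha]$.

If $\alpha<1/2$, then \eqref{eq:P}, \eqref{eq:B}, and \eqref{eq:HS} give
\[
\beta^2\le\log P(\tau)\le B\le\frac{\alpha^2}{1-\sqrt2\,\alpha}\le4\alpha^2 .
\]
If $\beta<1/2$, the same three formulas give
\[
\frac{\alpha^2}{1+\sqrt2\,\alpha}\le B\le P(\tau)-1\le\frac{\beta^2}{1-\beta^2}\le\frac43\,\beta^2<\frac13 .
\]
The left side increases with $\alpha$ and exceeds $1/3$ at $\alpha=1$. Hence $\alpha<1$, and then
$\alpha^2\le\frac43(1+\sqrt2)\beta^2\le4\beta^2$.
\end{proof}

\section{The extension of the Birkhoff map}\label{sec:Birkhoff}
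In this section we prove Theorem \ref{th:main} and Corollary \ref{coro:flow}. We start with the compactness
criterion mentioned in the Introduction.

\begin{Lem}\label{lem:compact}
A non-empty subset $K$ of $X$ or of $Y$ is pre-compact if and only if $\sup_K|\cdot|_\tau\to0$ as
$\tau\to\infty$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
The isomorphism $u\mapsto(\hu(n)/\sqrt n)_{n\ge1}$ from $X$ to $Y$ preserves every $|\cdot|_\tau$, so we may take
$K\subseteq Y$. We have $|z|_\tau\le|z|_1$, and $|z|_\tau\to0$ for each $z$. Using finite $\varepsilon$-nets, we
see that this convergence is uniform on pre-compact sets. Conversely, given $\varepsilon>0$, choose $\tau$ with
$\sup_K|\cdot|_\tau\le\varepsilon$. In particular $K$ is bounded. Since $w_1(n)/w_\tau(n)\to1$ as $n\to\infty$,
there is $N$ such that $\sum_{n\ge N}w_1(n)|z_n|^2\le2\varepsilon^2$ for all $z\in K$. A bounded set with
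uniformly small tails is pre-compact.
\end{proof}

Let $\Gamma$ be the closure in $X\times Y$ of $\{(u,\Phi(u))\,|\,u\in L^2_{r,0}\}$. For $u\in X$ with
$|u|_\tau<1/2$ set
\[
G_\tau(u):=R_\tau\big(I-A_\tau(u)\big)^{-1}R_\tau .
\]
By \eqref{eq:HS} this operator is well-defined, compact, positive, and injective, and it depends continuously on
$u$ in the operator norm. For $z\in Y$ and $n\ge1$ define the sequence $c_n(z)=(c_{np}(z))_{p\ge0}$ by
\begin{equation}\label{eq:c}
c_{nn}:=1,\qquad
c_{np}:=\frac{\overline{z_n}}{\sqrt{\kappa_n}}\,\frac{a_p}{\lambda_p-\lambda_{n-1}-1},\quad p\ne n .
\end{equation}
Since $|\lambda_p-\lambda_{n-1}-1|\ge1$ for $p\ne n$, each $c_{np}$ is continuous on $Y$.

\begin{Lem}\label{lem:basis}
Let $(u,z)\in\Gamma$ and $|u|_\tau<1/2$. Then $\tau>-\lambda_0(z)$, the sequences $c_n(z)$ belong to $\ell^2$,
and $L^2_+$ has an orthonormal basis $(f_n)_{n\ge0}$ such that
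\begin{gather}
G_\tau(u)f_n=\big(\lambda_n(z)+\tau\big)^{-1}f_n,\qquad\la1|f_n\ra=a_n(z),\qquad n\ge0,\label{eq:basis1}\\
\la Sf_{n-1}|f_p\ra=c_{np}(z)/\|c_n(z)\|_{\ell^2},\qquad n\ge1,\ p\ge0.\label{eq:basis2}
\end{gather}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:basis}]
As $\|Sf_{n-1}\|=1$, both \eqref{eq:basis2} and the inclusion $c_n\in\ell^2$ follow by Parseval's identity from
\begin{equation}\label{eq:basis3}
\la Sf_{n-1}|f_p\ra=m_n\,c_{np}(z)\quad(p\ge0),\qquad m_n:=\la Sf_{n-1}|f_n\ra\ge0 .
\end{equation}

Assume first that $u\in L^2_{r,0}$ and $z=\Phi(u)$, and take the basis of Theorem \ref{th:GK} (i). Then
\eqref{eq:basis1} holds by Lemma \ref{lem:resolvent}. If $z_n=0$, then $Sf_{n-1}=f_n$, which gives
\eqref{eq:basis3}. If $z_n\ne0$, we use \eqref{eq:commutator} to write
\[
(\lambda_p-\lambda_{n-1}-1)\la Sf_{n-1}|f_p\ra=-\la Sf_{n-1}|u\ra\,a_p .
\]
The case $p=n$ shows that $-\la Sf_{n-1}|u\ra=m_n\overline{z_n}/\sqrt{\kappa_n}$, and the other cases then give
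\eqref{eq:basis3}.

In general, choose $u^k\in L^2_{r,0}$ with $|u^k|_\tau<1/2$, $u^k\to u$ in $X$, and $z^k:=\Phi(u^k)\to z$ in $Y$.
Let $(f^k_n)_{n\ge0}$ be the corresponding bases. The operators $G_k:=G_\tau(u^k)$ converge in norm to
$G:=G_\tau(u)$. Let $\mu_0\ge\mu_1\ge\dots>0$ be the eigenvalues of $G$, repeated according to multiplicity.
By the min-max principle,
\[
\mu_n=\lim_{k\to\infty}\big(\lambda_n(z^k)+\tau\big)^{-1}=\big(\lambda_n(z)+\tau\big)^{-1}.
\]
In particular $\tau>-\lambda_0(z)$, and all $\mu_n$ are simple. Moreover, $Gf^k_n-\mu_nf^k_n\to0$ as
$k\to\infty$. Since $G$ is compact, we can pass to a diagonal subsequence along which $f_n^k$ converges in
$L^2_+$ for every $n$. The limits $f_n$ are unit eigenvectors of $G$, one for each eigenvalue, so they form an
orthonormal basis. Each of the relations \eqref{eq:basis1} and \eqref{eq:basis3} passes to the limit.
\end{proof}

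\begin{proof}[Proof of Theorem \ref{th:main}]
There are three steps.

\medskip

(a) {\em If one of the two components of a sequence in $\Gamma$ converges, then a subsequence converges in
$\Gamma$.}
The hypothesis in \eqref{eq:estimate} is an open condition and the conclusion is a closed one. Hence
\eqref{eq:estimate} holds for all $(u,z)\in\Gamma$. By Lemma \ref{lem:compact}, if one component of the sequence
is pre-compact, then so is the other.

\medskip

(b) {\em If $(u,z),(u',z')\in\Gamma$, then $u=u'$ if and only if $z=z'$.}
Choose $\tau$ with $|u|_\tau,|u'|_\tau<1/2$, and let $(f_n)$ and $(f_n')$ be bases as in Lemma \ref{lem:basis}.

Suppose that $u=u'$. Then the two bases diagonalize the same operator, with eigenvalues in strictly decreasing
order. Hence $\lambda_n(z)=\lambda_n(z')$ for all $n$. It follows that $|z_n|=|z_n'|$, that
$\kappa_n(z)=\kappa_n(z')$, and that $f_n'$ is a unimodular multiple of $f_n$. Both bases satisfy
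$\la1|f_0\ra>0$ and $\la Sf_{n-1}|f_n\ra>0$, so $f_n'=f_n$ by induction. Therefore $a_n(z)=a_n(z')$, and $z=z'$.

Suppose that $z=z'$, and let $U$ be the unitary operator with $Uf_n=f_n'$. By \eqref{eq:basis1} and
\eqref{eq:basis2} we have $U1=1$ and $US=SU$. Thus $U$ fixes every $e_n=S^n1$, so $U=I$. Then
$G_\tau(u)=G_\tau(u')$ by \eqref{eq:basis1}. Since $R_\tau$ is injective and has dense range, we get
$A_\tau(u)=A_\tau(u')$, that is, $u=u'$.

\medskip

(c) {\em The set $\Gamma$ is the graph of a homeomorphism that extends \eqref{eq:Phi}.}
The projections $\pi_X:\Gamma\to X$ and $\pi_Y:\Gamma\to Y$ are continuous. They send closed sets to closed sets
by (a), and they are injective by (b). Their images are dense, since they contain, respectively, $L^2_{r,0}$ and
the finitely supported sequences (Theorem \ref{th:GK} (iii)). Hence both projections are homeomorphisms, and so
is $\pi_Y\circ\pi_X^{-1}:X\to Y$. This map equals $\Phi$ on $L^2_{r,0}$, which settles the case $s\ge0$. For
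$-1/2<s<0$, this map and \eqref{eq:Phi} are both continuous from $H^s_{r,0}$ to $Y$. They agree on the dense
subspace $L^2_{r,0}$, and hence on $H^s_{r,0}$.
\end{proof}

\begin{Rem}
By step (a), Proposition \ref{prop:estimate} holds for all $u\in X$. The extension is also given by the same
formula as on $L^2_{r,0}$, as stated in \cite[Theorem 3.1]{GT}. Indeed, for $u\in X$ the expression $L_u+\tau$
extends from polynomials to the bounded map $R_\tau^{-1}(I-A_\tau)R_\tau^{-1}:H^{1/2}_+\to H^{-1/2}_+$. For
large $\tau$ its inverse, restricted to $L^2_+$, is $G_\tau(u)$. So the $f_n$ of Lemma \ref{lem:basis} are the
normalized eigenfunctions of $L_u$, and $\Phi_n(u)=\la1|f_n\ra/\sqrt{\kappa_n}$.
\end{Rem}

\begin{proof}[Proof of Corollary \ref{coro:flow}]
We argue as in \cite{GKT1}. By \cite{GK,GKT1}, the map \eqref{eq:Phi} conjugates the flow of \eqref{eq:BO} to
\[
z\mapsto\big(e^{it\omega_n(z)}z_n\big)_{n\ge1},\qquad\omega_n(z):=n^2-2\sum_{k\ge1}\min(n,k)|z_k|^2 .
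\]
Each $\omega_n$ is continuous on $Y$, and the norms of the tails of $z$ do not change with $t$. Hence this
formula defines a continuous map $Y\to C([-T,T],Y)$. Each trajectory is the uniform limit on $\R$ of its
quasi-periodic truncations, so it is almost periodic and has pre-compact range. Conjugation by the
homeomorphism $\Phi$ preserves these properties.
\end{proof}

\appendix

\section{Finite gap potentials}\label{sec:appendix}
In \cite{GK}, item (iii) of Theorem \ref{th:GK} comes from a study of the symplectic manifolds of finite gap
potentials. The direct argument below makes the construction of $\Phi:X\to Y$ depend on items (i) and (ii)
only. It adapts to $L_u$ the method that Badreddine \cite{Bad} used for the Calogero-Sutherland derivative NLS
equation. The construction of a shift from spectral data goes back to inverse problems for Hankel operators
\cite{MPT}.

\begin{proof}[Proof of Theorem \ref{th:GK} (iii)]
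Let $z_n=0$ for $n>N$. Denote by $(\delta_p)_{p\ge0}$ the standard basis of $\ell^2$, by $E$ the span of
$\delta_0,\dots,\delta_N$, and by $\Lambda$ the self-adjoint diagonal operator with entries $\lambda_p(z)$.
Then $a:=(a_p(z))_{p\ge0}$ and $c_1,\dots,c_N$ lie in $E$, and $c_n=\delta_n$ for $n>N$. A comparison of
residues gives
\begin{equation}\label{eq:fractions}
\frac1{\lambda_0+\tau}\prod_{p=1}^N\Big(1-\frac{|z_p|^2}{\lambda_p+\tau}\Big)
=\sum_{p=0}^N\frac{|a_p|^2}{\lambda_p+\tau}.
\end{equation}
The left side is $\tau^{-1}+O(\tau^{-3})$ at infinity, so $\|a\|=1$ and $\la\Lambda a|a\ra=0$. By \eqref{eq:c},
\[
(\Lambda-\lambda_{n-1}-1)c_n=\overline{z_n}\,\kappa_n^{-1/2}a .
\]
We have $c_n\perp a$. This is clear if $z_n=0$, and otherwise it is \eqref{eq:fractions} at
$\tau=-\lambda_{n-1}-1$. Hence $\la\Lambda c_n|c_m\ra=(\lambda_{n-1}+1)\la c_n|c_m\ra$, and the symmetry of
$\Lambda$ shows that the $c_n$ are pairwise orthogonal. In particular $a,c_1,\dots,c_N$ is a basis of $E$. Thus
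$\Sigma\delta_{n-1}:=c_n/\|c_n\|$ defines an isometry of $\ell^2$ onto $a^\perp$. It preserves the finitely
supported sequences, and for these
\begin{equation}\label{eq:Toeplitz}
\la\Lambda\Sigma x|\Sigma y\ra=\la(\Lambda+1)x|y\ra .
\end{equation}

Next, $\Sigma^*E\subseteq E$, and $\Sigma^*\delta_n=\delta_{n-1}$ for $n>N$. If $x\in E$ and
$\Sigma^*x=\omega x$ with $|\omega|=1$, then $\|\Sigma^*x\|=\|x\|$. Hence $x=\Sigma\Sigma^*x=\omega\Sigma x$,
and \eqref{eq:Toeplitz} forces $x=0$. So the contraction $\Sigma^*|_E$ has spectral radius less than one, and
$\Sigma^{*k}x\to0$ exponentially for every finitely supported $x$. Since $I-\Sigma^k\Sigma^{*k}$ is the
projector onto the span of the orthonormal vectors $a,\Sigma a,\dots,\Sigma^{k-1}a$, the family
$(\Sigma^ka)_{k\ge0}$ is an orthonormal basis. Let $U:\ell^2\to L^2_+$ be the unitary operator with
$U\Sigma^ka=e_k$. Then $U\Sigma=SU$.

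Define a real function $u$ by $\hu(k):=-\la\Sigma^{*k}\Lambda a|a\ra$, $k\ge0$. It is smooth and has mean zero.
For $j\ge k$, \eqref{eq:Toeplitz} gives
\[
\la\Lambda\Sigma^ka|\Sigma^ja\ra=k\la e_k|e_j\ra-\hu(j-k)=\la L_ue_k|e_j\ra ,
\]
and the case $j<k$ follows by symmetry. The self-adjoint operators $U\Lambda U^{-1}$ and $L_u$ thus agree on
polynomials, which form a core for $L_u$, so they are equal. The eigenfunctions $f_n:=U\delta_n$ have
eigenvalues $\lambda_n(z)$ and satisfy $\la1|f_n\ra=a_n(z)$ and $\la Sf_n|f_{n+1}\ra=1/\|c_{n+1}\|>0$. As
$a_0>0$, they form the basis of Theorem \ref{th:GK} (i), and therefore $\Phi(u)=z$.
\end{proof}

\end{document}
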